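\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,tikz}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newcommand{\ov}{\overline}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{On $C_4$-moves for $C_3$-trivial links: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K16}
\keywords{$C_k$-moves, Milnor invariants, string links, Brunnian links, claspers}

\begin{abstract}
Meilhan and Yasuhara classified $C_3$-trivial links up to $C_4$-moves by Milnor
invariants of length $4$ and Vassiliev invariants of the components. We give a
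short proof of their theorem. The two relations that it needs are both obtained
by carrying the node of a degree $2$ tree clasper once around a circle. Graph
claspers, the STU relation and cabling are not used. The same setting also
yields their classification of link-homotopically trivial Brunnian links.
\end{abstract}
\maketitle

\section{Introduction}

The $C_k$-moves of Habiro \cite{H} and Goussarov \cite{G} form a sequence of
local moves on links, which begins with the crossing change, the delta move and
the clasp-pass move. They generate finer and finer equivalence relations, the
\emph{$C_k$-equivalences}. A link in the $C_k$-equivalence class of the unlink
is called \emph{$C_k$-trivial}. Throughout, links are ordered and oriented.

Linking numbers classify links up to $C_2$-equivalence \cite{MN}. The
classification up to $C_3$-equivalence was begun in \cite{TY} and completed in
\cite{MY3}. At the next stage, Meilhan and Yasuhara proved the following.

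\begin{thm}[{\cite[Thm.~1.1]{MY1}}]\label{main}
For $C_3$-trivial links $L$ and $L'$ with $n$ components, one has
$L\sim_{C_4}L'$ exactly when both of the following hold.
\begin{enumerate}
\item The Milnor invariants $\ov\mu(I)$ of $L$ and $L'$ agree for every sequence
$I$ of four indices, repetitions being allowed.
\item For each $i$, the $i$th components of $L$ and $L'$ have the same Vassiliev
invariants of order at most $3$.
\end{enumerate}
\end{thm}

The purpose of this note is to give a simpler proof. We keep the plan of
\cite{MY1}, which is to write a link in terms of a few standard tree claspers
and to recover their multiplicities from the invariants.

The main obstacle is a tree with one leaf on a component $i$ and three leaves on
a component $j$, since no invariant in the statement detects it. In
\cite[\S 6.1]{MY1} this tree is removed by passing to graph claspers. That
argument uses the STU and IHX relations for such claspers, and an induction
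showing that certain graphs with loops act trivially. We stay among trees
instead. Take a tree of degree $2$ with labels $i,j,j$, and carry its node once
around the two strands. Each of its three edges crosses a strand once, and the
tree comes back to where it started. The three crossings contribute three trees
of degree $3$, whose sum must therefore vanish. One of them is the troublesome
tree, and the other two are standard ones.

A smaller circle gives the only case of the IHX relation that we need. Neither
relation has to be known with its signs. Moreover, trees lying on a single
component are handled along with the others, so we do not need the
Goussarov--Habiro theorem on $C_4$-equivalence of knots. A single formula for
Milnor invariants replaces the cabling computations of \cite[\S 4]{MY1}.

Let us indicate what is borrowed. The basic calculus of tree claspers is
Habiro's. Sliding a leaf around a closed component, and the standard trees with
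leaves on several components, are taken from \cite{MY1}. Reading a relation off
a closed path of crossing changes is the familiar source of the four-term
relation, and an isotopy is combined with edge crossings in a related way in
\cite[\S 5.2]{MY1}. The closest earlier statement to our key relation is a lemma
of \cite[\S 3]{MY2}, which trades trees with labels $i,j,\dots,j$ on string
links for other trees. What we contribute is its direct derivation in degree
$3$, and the resulting short proof.

The other general classification in \cite{MY1} concerns \emph{Brunnian} links,
those whose proper sublinks are all trivial. It takes only a few more lines in
our setting, so we include it.

\begin{thm}[{\cite[Thm.~1.4]{MY1}}]\label{brun}
Let $n\ge3$. Among link-homotopically trivial Brunnian links with $n$
components, a complete set of invariants of $C_{n+1}$-equivalence is given by
the integers $\ov\mu(w_1\dots w_{n-1}uu)$, where $1\le u\le n$ and
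$w_1,\dots,w_{n-1}$ is an ordering of the other indices with $w_1<w_{n-1}$.
\end{thm}

\noindent The condition $n\ge 3$ is implicit in \cite{MY1}. For $n=2$ the list
of invariants is empty, whereas the Whitehead link is not $C_3$-trivial
\cite{TY}.

Section~\ref{clasp} collects the facts on claspers that we use, and
Section~\ref{milnor} computes the Milnor invariants of a linear tree.
Theorem~\ref{main} is proved in Section~\ref{c4}, and Theorem~\ref{brun} in
Section~\ref{brunnian}.

\section{Tree claspers and closures of string links}\label{clasp}

\subsection{A review of Habiro's calculus}

In this note a \emph{$C_k$-tree} for a link or string link $L$ is a simple
strict tree clasper of degree $k$, in the sense of \cite{H}. It is thus an
embedded disk obtained by thickening a unitrivalent tree with $k+1$ univalent
vertices. The thickened univalent and trivalent vertices are its \emph{leaves}
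and \emph{nodes}, and the bands joining them are its \emph{edges}. Each leaf
meets $L$ transversely in one point, and there are no other intersections. The
\emph{label} of a leaf is the number of the component that it meets.

We write $L_F$ for the result of surgery along a disjoint union $F$ of trees.
Surgery along a $C_k$-tree is a $C_k$-move. It becomes trivial when a component
passing through one of the leaves is deleted \cite[\S 3]{H}. In particular,
$C_k$-equivalence passes to sublinks.

Let $\1_n\subset D^2\times[0,1]$ be the trivial $n$-string link, let $\cl$
denote closure, and let $U=\cl(\1_n)$ be the unlink. We fix $k\ge2$ and quote
the following from \cite{H}.

\begin{lem}[Habiro]\label{habiro}\leavevmode
\begin{enumerate}
\item The links or string links that are $C_k$-equivalent to $L$ are those of
the form $L_F$, where $F$ is a disjoint union of $C_k$-trees
\cite[Thm.~3.17]{H}.
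\item For such an $F$, the $C_{k+1}$-class of $L_F$ does not change if an edge
is passed across $L$ or across any edge, if an edge is given a full twist, or if
a leaf slides past a leaf of another tree \cite[Thm.~4.3]{H}.
\item The $C_{k+1}$-classes of $n$-string links form a group under stacking. The
$C_k$-trivial ones form an abelian subgroup $A_k$, which we write additively
\cite[Thm.~5.4]{H}. The class $[T]\in A_k$ of $(\1_n)_T$ changes sign when an
edge of the $C_k$-tree $T$ is given a half-twist \cite[Thm.~4.7]{H}.
\item Let $Y$ be a $C_2$-tree for $\1_n$, and let $Y'$ result from passing an
edge $e$ of $Y$ across $\1_n$ at a point $p$. Then
\[ (\1_n)_{Y'}\sim_{C_4}(\1_n)_Y\cdot(\1_n)_T, \]
where the $C_3$-tree $T$ is a copy of $Y$ with a new node on $e$, joined to a
new leaf at $p$, up to twists of the edges \cite[Prop.~4.5 and its proof]{H}.
\end{enumerate}
\end{lem}

\noindent In (4), the tree $T$ first appears alongside $Y$. Moving it to a
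separate level does not affect the $C_4$-class, by \cite[Props.~4.4--4.6]{H}. A
picture of $T$ can be found in \cite[\S 2.2]{Gr}.

\subsection{Passing to the closure}

For $x\in A_k$, the closure $\cl(x)$ is a well-defined $C_{k+1}$-class of links.
The set
\[ N_k=\{\,a\in A_k \mid \cl(a+x)=\cl(x)\text{ for all }x\in A_k\,\} \]
is a subgroup, and $\cl$ factors through the quotient
\[ B_k=A_k/N_k . \]
Any homomorphism on $A_k$ that depends only on $\cl(x)$ vanishes on $N_k$, and
so it descends to $B_k$.

\begin{defi}
The \emph{type} of a $C_k$-tree for $\1_n$ or for $U$ consists of its underlying
abstract graph, the labels of its leaves, and the cyclic order of the leaves on
each component of $U$, all taken up to isomorphism. The cyclic orders at the
nodes are not part of the type.
\end{defi}

\begin{lem}\label{type}\leavevmode
\begin{enumerate}
\item The group $B_k$ is generated by the classes $[T]$ of $C_k$-trees. If $F$
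is a disjoint union of $C_k$-trees for $U$, then $U_F$ lies in the class
$\cl([T_1]+\dots+[T_m])$, where the $T_s$ have the same types as the trees of
$F$.
\item If $T$ and $T'$ have the same type, then $[T]=\pm[T']$ in $B_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma~\ref{habiro}(2) allows us to move the trees of a disjoint union, for
$\1_n$ or for $U$, into disjoint horizontal slices of $D^2\times[0,1]$. With
Lemma~\ref{habiro}(1), this gives (1).

For (2), regard $T$ and $T'$ as trees for $U$. Since the cyclic orders agree, we
can slide the leaves of $T$ along $U$ onto the corresponding leaves of $T'$.
Next we bring the nodes onto those of $T'$, turning them over if necessary.
Finally we bring the cores of the edges into place by a homotopy. The result is
a tree $T''$ that differs from $T'$ only by twists, so $[T'']=\pm[T']$.

Now represent any $x\in A_k$ by a union of $C_k$-trees stacked above $T$, and
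perform the same deformation in their presence. Only isotopies and the moves of
Lemma~\ref{habiro}(2) occur, so $\cl([T]+x)=\cl([T'']+x)$. Hence
$[T]-[T'']\in N_k$.
\end{proof}

\section{Milnor invariants of linear trees}\label{milnor}

\subsection{Definition and standard properties}

Let $\pi$ be the fundamental group of the complement of an $n$-string link, and
let $\pi_q$ be the $q$th term of its lower central series. The quotient
$\pi/\pi_{k+1}$ is free nilpotent on the bottom meridians $m_1,\dots,m_n$. The
Milnor invariant $\mu(i_1\dots i_kj)$, of \emph{length} $k+1$, is the
coefficient of $X_{i_1}\cdots X_{i_k}$ in the Magnus expansion
$m_i\mapsto1+X_i$ of the $j$th preferred longitude \cite{Mi2,HL}.

Invariants of length at most $q$ are preserved by $C_q$-equivalence, for both
links and string links \cite[Thm.~7.2]{H}. So for a $C_k$-trivial string link,
those of length at most $k$ vanish, and the longitudes lie in $\pi_k$. Those of
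length $k+1$ then equal the invariants $\ov\mu$ of the closure, which are
integers, and they are unchanged by cyclic permutation of the indices
\cite[Thm.~6]{Mi2}. They are also additive under stacking. Indeed, the top and
bottom meridians of a strand are conjugate by its longitude, so they agree
modulo $\pi_{k+1}$, and therefore longitudes multiply modulo $\pi_{k+1}$. Thus
every sequence $I$ of length $k+1$ gives a homomorphism
\[ \mu(I)\colon B_k\to\Z . \]
We write $\mu_T(I)$ for its value on $[T]$.

\subsection{A formula}

A $C_k$-tree is \emph{linear} if all its nodes lie on the path between two
leaves, its \emph{ends}. We say that it \emph{reads} $a_0a_1\dots a_k$ if these
are the labels of its leaves, listed from one end to the other. For a monomial
in the $X_i$, let $\Cyc$ denote the sum of its cyclic rotations, counted with
multiplicity, and extend $\Cyc$ linearly. We put $X_I=X_{i_0}\cdots X_{i_k}$ for
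$I=i_0\dots i_k$.

The next formula is well known in various forms (compare \cite{Co,HMa}). We
include a proof.

\begin{lem}\label{formula}
If a linear $C_k$-tree $T$ for $\1_n$ reads $a_0\dots a_k$, then
\[ \sum_{|I|=k+1}\mu_T(I)X_I
 =\pm\,\Cyc\bigl([\dots[[X_{a_0},X_{a_1}],X_{a_2}],\dots,X_{a_{k-1}}]\,X_{a_k}\bigr). \]
In particular, $\mu_T(I)=0$ unless $I$ is a rearrangement of $a_0\dots a_k$.
\end{lem}

\begin{proof}
Suppose first that there are $k+1$ strands, numbered $0,\dots,k$, and that
$a_p=p$. Let $M$ be the string link given by the standard such tree. Its closure
is Milnor's link \cite[Fig.~7]{Mi1}, \cite[\S 7.2]{H}. All its proper sublinks
are trivial, so only the permutations $I$ of $0\dots k$ contribute. In the
complement of the other components, the last one represents the iterated
commutator of their meridians \cite[p.~190]{Mi1}. So the terms ending in $X_k$
add up to $\pm[\dots[X_0,X_1],\dots,X_{k-1}]X_k$. Cyclic symmetry gives the
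remaining terms.

In general, Lemma~\ref{type} lets us choose $T$ freely within its type. We may
thus assume that some diagram $D$ of $\1_n$ contains a box crossed by $k+1$
parallel upward arcs, and that the surgery replaces these arcs by $M$. Let $\pi$
be the group of $(\1_n)_T$, and let $\lambda_0,\dots,\lambda_k\in\pi$ be the
images of the longitudes of $M$. These lie in $\pi_k$, so they are central
modulo $\pi_{k+1}$.

It follows that, modulo $\pi_{k+1}$, the Wirtinger generators at the two ends of
each strand of $M$ coincide. The generators outside the box therefore satisfy
the Wirtinger relations of $D$. Reading the $j$th longitude off the diagram, we
get the $j$th longitude of $\1_n$, which is trivial, multiplied by the
$\lambda_p$ with $a_p=j$. The $p$th meridian of $M$ is conjugate to $m_{a_p}$,
and conjugating the entries of a $k$-fold commutator does not change its class
in $\pi_k/\pi_{k+1}$. Hence the sum for $T$ is obtained from the sum for $M$ by
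the substitution $X_p\mapsto X_{a_p}$.
\end{proof}

We denote by $\ov w$ the reverse of a sequence $w$.

\begin{lem}\label{read}
Let $u$ and $v$ be indices, possibly equal, and let $w$ and $w'$ be sequences of
length $k-1$ containing neither of them. If a linear $C_k$-tree $T$ reads $uwv$,
then
\[ \mu_T(uw'v)=\pm\bigl(\delta_{w,w'}+(-1)^{k-1}\delta_{u,v}\,\delta_{\ov w,w'}\bigr). \]
\end{lem}

\begin{proof}
The polynomial inside $\Cyc$ in Lemma~\ref{formula} is the sum of the monomials
$(-1)^{|\alpha|}X_{\ov\alpha u\beta v}$, over all splittings of $w$ into
complementary subsequences $\alpha$ and $\beta$. A rotation of
$\ov\alpha u\beta v$ can equal $uw'v$ only if the letters $u$ and $v$ are
cyclically adjacent, that is, if $\alpha$ or $\beta$ is empty. The only
candidates are then $uwv$, with sign $+1$, and $v\ov wu$, with sign
$(-1)^{k-1}$.
\end{proof}

\section{$C_4$-equivalence of $C_3$-trivial links}\label{c4}

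\subsection{The two circles}

Given four distinct points $p,q,r,s$ of $\1_n$, let $(pq|rs)\in B_3$ be the
class of a $C_3$-tree with leaves at these points, where $p,q$ are attached to
one node and $r,s$ to the other. By Lemma~\ref{type}, this class is well defined
up to sign, and such classes generate $B_3$.

Unless all four points lie on one strand, the type depends only on their labels,
and we then write the labels in place of the points. This is clear when no label
occurs more than twice. If a label occurs three times, then two of those three
leaves share a node, and exchanging them interchanges the two possible cyclic
orders.

\begin{lem}\label{circles}
The following relations hold in $B_3$, for suitable signs.
\begin{enumerate}
\item $(pq|rs)\pm(pr|qs)\pm(ps|qr)=0$, for any four distinct points $p,q,r,s$.
\item $(ij|jj)\pm(ij|ij)\pm(ij|ij)=0$, for any two labels $i\ne j$.
\end{enumerate}
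\end{lem}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.05]
 \begin{scope}[yshift=0.3cm]
  \draw[dashed] (0,0) circle (0.45);
  \fill (0,0) circle (1.8pt);
  \node at (-0.2,0.1) {$s$};
  \draw[thick] (60:0.45)--(90:1.4) node[above] {to $p$};
  \draw[thick] (60:0.45)--(210:1.4) node[below] {to $q$};
  \draw[thick] (60:0.45)--(330:1.4) node[below] {to $r$};
  \filldraw[fill=white] (60:0.45) circle (2.2pt);
 \end{scope}
 \begin{scope}[xshift=5cm]
  \draw[dashed] (0,0) circle (1);
  \draw[thick] (0.5,0)--(80:1)--(80:2);
  \draw[thick,double] (-0.5,0)--(80:1);
  \fill (0.5,0) circle (1.8pt) node[below] {$i$};
  \fill (-0.5,0) circle (1.8pt) node[below] {$j$};
  \filldraw[fill=white] (80:2) circle (2.2pt);
  \node at (0.42,1.15) {$z$};
  \node at (0.72,2) {$2z$};
 \end{scope}
\end{tikzpicture}
\caption{The two deformations, seen from above. Black dots are strands and the
white dot is the node. The double line stands for two edges at different
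heights.}\label{fig}
\end{figure}

\begin{proof}
Suppose that a $C_2$-tree $Y$ for $\1_n$ is deformed back to its initial
position, and that the deformation is an isotopy except for three passages of an
edge across a strand. Let $T_1,T_2,T_3$ be the $C_3$-trees that
Lemma~\ref{habiro}(4) associates with these passages. Then
\[ (\1_n)_Y\sim_{C_4}(\1_n)_Y\cdot(\1_n)_{T_1}\cdot(\1_n)_{T_2}\cdot(\1_n)_{T_3}. \]
Cancelling $(\1_n)_Y$ in the group of $C_4$-classes gives
$[T_1]+[T_2]+[T_3]=0$. It remains to exhibit two such deformations; see
Figure~\ref{fig}.

(1) Let $Y$ have its leaves at $p,q,r$. Place its node next to $s$, in a small
horizontal disk centered at $s$. Inside this disk, let the edges run straight
from the node to three fixed, equally spaced points of the boundary. Now move
the node once around a small circle centered at $s$, keeping these three
segments straight and flat. Each edge crosses the strand exactly once, at $s$.
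The resulting trees are $(ps|qr)$, $(qs|pr)$ and $(rs|pq)$.

(2) Choose a disk in $D^2$ that contains the positions of the $i$th and $j$th
strands and of no other. Identify it with
$\{\zeta\in\mathbb{C}:|\zeta|\le3\}$, so that the $i$th strand lies over
$\frac12$ and the $j$th over $-\frac12$. For $|z|=1$, define a $C_2$-tree $Y_z$
as follows. Its leaves are small horizontal disks, one on the $i$th strand at
height $\frac12$, and two on the $j$th strand at heights $\frac14$ and
$\frac34$. From each leaf an edge runs as a horizontal band, first straight to
the point over $z$ and then radially to the point over $2z$. The node is at
$(2z,\frac12)$, and the upper and lower edges turn vertically to reach it.

As $z$ varies, we let the part of $Y_z$ over $|\zeta|\ge\frac32$ rotate rigidly.
The rest lies flat in three different horizontal planes. So the edges never meet
one another, and after one turn of $z$ the tree is exactly in its initial
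position, with no added twist.

The edge from the leaf labeled $i$ meets a strand only for $z=-1$, when it
crosses the $j$th strand. This gives $(ij|jj)$. Each of the other two edges
meets a strand only for $z=1$, when it crosses the $i$th strand. Each of them
gives $(ij|ij)$.
\end{proof}

\begin{rem}
Relation (1) is the IHX relation in degree $3$. Relation (2) expresses the
well-known fact that the full twist commutes with every $2$-string link, here
with the one given by $Y_z$.
\end{rem}

\subsection{Generators}

Let $\J$ be the set of sequences of the following three forms:
\[ uiiu\quad(i<u),\qquad uiju\quad(i<j,\ u\ne i,j),\qquad
   uijv\quad(i\ne j,\ \ i,j<u<v). \]
For $J=abcd\in\J$, let $g_J=(ab|cd)$, with either choice of sign. It is the
class of a linear tree that reads $J$. For $1\le i\le n$, let $h_i=(pq|rs)$,
where $p,q,r,s$ lie in this order on the $i$th strand.

\begin{prop}\label{gen}
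The elements $g_J$ $(J\in\J)$ and $h_i$ $(1\le i\le n)$ generate $B_3$.
\end{prop}

\begin{proof}
We consider a $C_3$-tree and distinguish three cases.

Suppose that no label occurs more than twice. If some label is repeated, let
$u=v$ be the largest repeated label. Otherwise let $u<v$ be the two largest
labels. Call the other two labels $i$ and $j$. The tree is one of $(ui|jv)$,
$(uj|iv)$ and $(uv|ij)$. The first two are of the form $\pm g_J$; for $u=v$,
note that they have the same type. The third is a combination of the first two,
by Lemma~\ref{circles}(1).

If a label occurs exactly three times, the tree is of the form $(ij|jj)$, and
Lemma~\ref{circles}(2) reduces it to the previous case.

Finally, suppose that the four leaves lie at $p,q,r,s$, in this order on the
$i$th strand. A cyclic shift of the points shows that $(ps|qr)$ has the same
type as $(pq|rs)$, so both equal $\pm h_i$. By Lemma~\ref{circles}(1), $(pr|qs)$
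is then a multiple of $h_i$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Vassiliev invariants of order at most $3$ are preserved by $C_4$-equivalence
\cite[Cor.~6.8]{H}, and so are Milnor invariants of length $4$. Since
$C_4$-equivalence passes to components, conditions (1) and (2) are necessary.

For the converse we need just one knot invariant. Let $\varphi(K)=V_K'''(1)$,
where $V_K(t)$ is the Jones polynomial. This is a Vassiliev invariant of order
at most $3$ \cite{BL}. It is additive under connected sum, because $V_K$ is
multiplicative, $V_K(1)=1$ and $V_K'(1)=0$. Evaluating $\varphi$ on the $i$th
component of the closure therefore defines a homomorphism
$\varphi_i\colon B_3\to\Z$.

This homomorphism is not zero. Indeed, let $K$ be the connected sum of a trefoil
and the figure-eight knot. The coefficient of $z^2$ in its Conway polynomial is
$1-1=0$, so $K$ is $C_3$-trivial \cite[Prop.~7.1]{H}. The Jones polynomials
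$t+t^3-t^4$ and $t^{-2}-t^{-1}+1-t+t^2$ of the two summands give
$\varphi(K)=-18-18\ne0$. Now tie $K$ into the $i$th strand of $\1_n$.

\begin{proof}[End of the proof of Theorem \ref{main}]
We evaluate the homomorphisms $\varphi_i$ and $\mu(J)$, $J\in\J$, on the
generators of Proposition~\ref{gen}.

Every generator other than $h_i$ has a leaf off the $i$th strand, so
$\varphi_i$ vanishes on it. As $\varphi_i\ne0$, it follows that
$\varphi_i(h_i)\ne0$.

By Lemma~\ref{formula}, $\mu(J)$ vanishes on every $h_i$, and on $g_{J'}$ unless
$J'$ is a rearrangement of $J$. The only distinct elements of $\J$ that are
rearrangements of each other are $uijv$ and $ujiv$ with $u<v$, and
Lemma~\ref{read} gives the value $0$ for these as well. The same lemma shows
that the value of $\mu(J)$ on $g_J$ is $\pm2$ if $J=uiiu$, and $\pm1$ otherwise.

The matrix of values is thus diagonal, with nonzero diagonal entries. Hence an
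element of $B_3$ is determined by its images under the $\mu(J)$ and the
$\varphi_i$.

Now let $L$ and $L'$ be $C_3$-trivial links satisfying (1) and (2). By
Lemmas~\ref{habiro}(1) and~\ref{type}(1), their $C_4$-classes are $\cl(x)$ and
$\cl(x')$ for some $x,x'\in B_3$. Condition (1) says that each $\mu(J)$ agrees
on $x$ and $x'$, and condition (2) says the same of each $\varphi_i$. So $x=x'$,
and $L\sim_{C_4}L'$.
\end{proof}

\begin{rem}
The proof shows that $B_3$ is free abelian on the $g_J$ and the $h_i$, hence of
rank $n+n^2(n^2-1)/12$. It also shows that closure is a bijection from $B_3$ to
the set of $C_4$-classes of $C_3$-trivial $n$-component links.
\end{rem}

\section{$C_{n+1}$-equivalence of Brunnian links}\label{brunnian}

As in \cite{MY1}, the proof of Theorem~\ref{brun} uses two more published facts.
Neither was needed above.
\begin{enumerate}
\item[(a)] A link-homotopically trivial Brunnian link with $n$ components is of
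the form $U_F$, where $F$ is a disjoint union of $C_n$-trees, each of which
meets every component \cite{MiY,HM,Hb}.
\item[(b)] The IHX relation holds in every degree. That is, if three $C_k$-trees
for $\1_n$ differ only in the three ways of joining four branches by an edge
between two nodes, then a signed sum of their classes vanishes in $A_k$
\cite{G,CT}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{brun}]
The listed invariants have length $n+1$, so they are preserved by
$C_{n+1}$-equivalence. Let $B'\subset B_n$ be the subgroup generated by the
trees that meet every strand. By (a) and Lemma~\ref{type}(1), each link under
consideration lies in a class $\cl(x)$ with $x\in B'$. It suffices to show that
the invariants determine $x$.

A $C_n$-tree meeting every strand has exactly one repeated label $u$. Consider
the path between its two leaves labeled $u$. If a branch attached to this path
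is not a single leaf, apply (b) at the attaching edge. In both of the other
trees, the path is longer. So $B'$ is generated by linear trees that read $uwu$,
where $w$ is an ordering of the indices other than $u$. The trees reading $uwu$
and $u\ov wu$ have the same type. Since $n\ge3$, we may therefore assume that
$w_1<w_{n-1}$.

If also $w'_1<w'_{n-1}$, then $\ov w\ne w'$. By Lemmas~\ref{formula}
and~\ref{read}, the invariant $\mu(w'u'u')=\mu(u'w'u')$ takes the value $\pm1$
on the generator reading $uwu$ if $(u',w')=(u,w)$, and the value $0$ otherwise.
Hence the invariants determine $x$.
\end{proof}

\end{document}
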